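\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{oques}[theorem]{Open Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{A Short Proof of the Automorphism Conjecture for Ordered Sets of Width $\leq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Schr\"oder's theorem that the Automorphism
Conjecture holds for ordered sets of width at most $11$. The main step is to
count automorphisms twice, running through the orbits in opposite orders. The
proof gives exponential decay of the ratio of automorphisms to endomorphisms,
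and it extends to width $17$.
\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite and nonempty. A map $f$ from an
ordered set $P$ to itself is an {\bf endomorphism} if $f(x)\leq f(y)$ whenever
$x\leq y$. The bijective endomorphisms are the {\bf automorphisms}. We write
$\End(P)$ for the monoid of endomorphisms and $\Aut(P)$ for the group of
automorphisms. Rival and Rutkowski (\cite{RiRut}, Problem 3) asked whether, for
large $P$, the group is always a vanishing fraction of the monoid.

\begin{oques}
{\bf (Automorphism Problem.)} Does the maximum of $|\Aut(P)|/|\End(P)|$ over all
ordered sets $P$ with $n$ elements tend to $0$ as $n\to\infty$?
\end{oques}

The assertion that it does is the {\bf Automorphism Conjecture}. We consider it
for ordered sets of small {\bf width}, the width being the largest size of a set
of pairwise incomparable elements. B\'ona and Martin \cite{BM} settled the case
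of graded ordered sets with at most $4$ elements of each rank, and Schr\"oder
\cite{Sch1} settled the case of width at most $11$. Schr\"oder's proof bounds
the number of automorphisms by removing one orbit at a time. It requires a long
case analysis, a list of forbidden configurations, and a reduction via
lexicographic sums. His second proof \cite{Sch2} and his related work
\cite{Sch3} draw on Mar\'oti's bounds for primitive groups \cite{Mar}, which
depend on the classification of finite simple groups.

We replace these arguments with one inequality, Lemma \ref{root}: on orbits
without twins, the number of automorphisms is at most the {\em square root} of
the obvious bound. Apart from Lagrange's theorem, the only group theory needed
for width $11$ is the list of normal subgroups of a symmetric group.

The surrounding ideas come from earlier work. The comparison with roughly
$2^{|P|}$ endomorphisms, the graph on the orbits, and the separate treatment of
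highly symmetric pieces follow \cite{Sch1}. Lemma \ref{link} adapts a counting
argument from Section 2 of \cite{Sch1} and of \cite{Sch2}. Lemma \ref{chain} is
the construction of Duffus, R\"odl, Sands and Woodrow \cite{DRSW}. Composing
automorphisms with maps that move one or two points is a method used in
\cite{BM}. Lemma \ref{root} builds on the observation behind Lemma 2.1 of
\cite{Sch1}, and it is similar in spirit to the use of complementary vertex sets
in twin-free graphs in \cite{GGM}.

Section \ref{twinsec} proves the square root inequality. Section \ref{giantsec}
describes the orbits for which it is too weak and derives an upper bound for
$|\Aut(P)|$. Section \ref{endsec} gives two lower bounds for $|\End(P)|$. These
three bounds are combined in Section \ref{mainsec}, where Theorem \ref{main}
proves the conjecture for width at most $11$ with an exponential rate. Theorem
\ref{seventeen} then uses a classical result of Bochert to reach width $17$; we
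know of no earlier proof for the widths $12$ to $17$. Section \ref{concsec}
indicates where the method stops.

\section{Orbits without Twins}
\label{twinsec}

Let $P$ be an ordered set with $n$ elements and let $G:=\Aut(P)$. The word
{\bf orbit} always refers to $G$. For a union $U$ of orbits, $G^U$ denotes the
group of restrictions $\Phi|_U$ with $\Phi\in G$.

The {\bf rank} of $x\in P$ is the largest $i$ for which there is a chain
$x_0<\cdots<x_i=x$. Rank is strictly increasing along the order and is preserved
by automorphisms. Thus the elements of a given rank are pairwise incomparable,
all elements of an orbit have the same rank, and all comparabilities between two
given orbits go in the same direction.

\begin{define}
For $x\in P$, let $N(x):=\{z\in P: z<x \text{ or } z>x\}$. Distinct elements
$x,y$ of the same orbit are {\bf twins} if $N(x)=N(y)$.
\end{define}

Having the same rank, twins have the same strict upper bounds and the same
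strict lower bounds.

\begin{lem}
\label{root}
Let $O_1,\ldots,O_m$ be distinct orbits, none of which contains twins. Let $H$
be the group of automorphisms that fix every point outside
$O_1\cup\cdots\cup O_m$. Then
\[ |H|^2\leq\prod_{i=1}^m |G^{O_i}|. \]
\end{lem}

\begin{pf}
Let $K_i\leq G^{O_i}$ be the group induced on $O_i$ by the members of $H$ that
fix $O_1\cup\cdots\cup O_{i-1}$ pointwise. Let $L_i\leq G^{O_i}$ be the group
induced by those that fix $O_{i+1}\cup\cdots\cup O_m$ pointwise. Fixing
$O_1,\ldots,O_m$ pointwise, one after the other, produces a chain of subgroups
from $H$ down to the trivial group, with successive indices
$|K_1|,\ldots,|K_m|$. The opposite order gives the indices
$|L_m|,\ldots,|L_1|$. Hence
\[ |H|^2=\prod_{i=1}^m |K_i|\,|L_i|. \]

Let $\pi\in K_i\cap L_i$ and $x\in O_i$. Then $\pi$ extends to a member of $H$
that fixes the earlier orbits pointwise, and also to one that fixes the later
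orbits pointwise. Every $z\notin O_i$ is fixed by at least one of these two
automorphisms, so $z\in N(x)$ iff $z\in N(\pi(x))$. Neither set meets $O_i$, and
therefore $N(x)=N(\pi(x))$. As $O_i$ contains no twins, $\pi(x)=x$. So
$K_i\cap L_i$ is trivial, and $|K_i|\,|L_i|=|K_iL_i|\leq|G^{O_i}|$.
\end{pf}

\section{Giant Orbits and Clusters}
\label{giantsec}

In this section and the next, we assume that $P$ has at most $11$ elements of
each rank, as is the case when its width is at most $11$. In particular, orbits
have at most $11$ elements. We set $\theta:=1.99$.

\begin{define}
An orbit $O$ is {\bf giant} if $|O|\geq 9$ and $G^O$ contains the alternating
group on $O$.
\end{define}

\begin{lem}
\label{small}
If an orbit $O$ is not giant, then $|G^O|\leq\theta^{2|O|}$.
\end{lem}

\begin{pf}
Let $k:=|O|$. We have $\theta^{2k}>4^k\cdot 0.99^k\geq 0.89\cdot 4^k$. If
$k\leq 8$, then $|G^O|/4^k\leq k!/4^k\leq 8!/4^8<0.62$.

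Let $k\geq 9$, and let $d$ be the index of $G^O$ in the symmetric group on $O$.
If $d<k$, then the action of the symmetric group on the $d$ cosets has a
nontrivial kernel. This kernel lies in $G^O$ and, being a nontrivial normal
subgroup, contains the alternating group, which was excluded. Hence $d\geq k$
and $|G^O|/4^k\leq (k-1)!/4^k\leq 10!/4^{11}<0.87$.
\end{pf}

\begin{define}
Two distinct orbits $A$ and $B$ are {\bf linked} (``directly interdependent'' in
\cite{Sch1}) if some, but not all, pairs in $A\times B$ are comparable. The
{\bf orbit graph} has the orbits as vertices and the linked pairs as edges.
\end{define}

\begin{lem}
\label{link}
Let $A=\{a_1,\ldots,a_k\}$ be a giant orbit that is linked to the orbit $B$.
Then $B$ can be enumerated as $\{b_1,\ldots,b_k\}$ so that one of the following
holds.
\begin{enumerate}
\item[{\rm (a)}] For all $i,j$, the points $a_i$ and $b_j$ are comparable iff $i=j$.
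\item[{\rm (b)}] For all $i,j$, the points $a_i$ and $b_j$ are comparable iff $i\neq j$.
\end{enumerate}
Every automorphism permutes the indices in $A$ and in $B$ in the same way. In
particular, $B$ is giant.
\end{lem}

\begin{pf}
As $B$ is an orbit, the sets $N(b)\cap A$ with $b\in B$ have a common size $s$.
As $A$ and $B$ are linked, $0<s<k$. The alternating group on $A$ is transitive
on the $s$-element subsets of $A$, so each of these subsets equals $N(b)\cap A$
for the same number of points $b\in B$. Thus $\binom{k}{s}$ divides $|B|$.
Because $k\geq 9$ and $|B|<18$, this forces $s\in\{1,k-1\}$ and $|B|=k$.

Let $b_i$ be the unique point of $B$ for which $N(b_i)\cap A$ is $\{a_i\}$ (if
$s=1$) or $A\setminus\{a_i\}$ (if $s=k-1$). Then (a) or (b) holds, and an
automorphism that maps $a_i$ to $a_j$ must map $b_i$ to $b_j$.
\end{pf}

Consequently, a component of the orbit graph that contains a giant orbit
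consists of giant orbits of equal size, and the action of an automorphism on one
of them determines its action on all of them.

\begin{define}
A {\bf cluster} is either the union of a component of the orbit graph that
consists of giant orbits, or a single orbit that is not giant and contains
twins. A cluster is {\bf short} if it consists of at most two orbits. We denote
the number of short clusters by $r$.
\end{define}

Note that distinct clusters are disjoint.

\begin{prop}
\label{upper}
$|G|\leq (11!)^r\,\theta^n$.
\end{prop}

\begin{pf}
Let $U$ be a cluster whose orbits have $k$ elements each. By the remark after
Lemma \ref{link}, $|G^U|\leq k!\leq 11!$. If $U$ is not short, then
$|U|\geq 3k$, and so $|G^U|\leq k!\leq 6^k\leq\theta^{3k}\leq\theta^{|U|}$.

Let $X$ be the set of points that lie in no cluster, and let $H$ be the kernel
of the restriction map from $G$ onto $G^{P\setminus X}$. The orbits in $X$ are
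not giant and contain no twins, so Lemmas \ref{root} and \ref{small} give
$|H|\leq\theta^{|X|}$. With $U$ running over all clusters, we obtain
\[ |G|=|H|\,|G^{P\setminus X}|\leq\theta^{|X|}\prod_U|G^U|\leq(11!)^r\,\theta^n. \]
\end{pf}

\section{Counting Endomorphisms}
\label{endsec}

Our first lower bound is useful when there are few short clusters, and the
second when there are many.

\begin{lem}
\label{chain}
(Compare with the proof of Theorem 1 in \cite{DRSW}.) $|\End(P)|\geq 2^{n-11}$.
\end{lem}

\begin{pf}
Let $c_0<\cdots<c_h$ be a longest chain in $P$. Send every element of rank $h$
to $c_h$, and send each element of rank $i<h$ to either $c_i$ or $c_{i+1}$.
Because rank is strictly increasing, each of these maps preserves the order.
There are at least $2^{n-11}$ of them.
\end{pf}

\begin{define}
A {\bf fold} of a cluster $U$ is an endomorphism of $P$, other than the
identity, that fixes all points outside $U$, maps every orbit into itself, and
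moves at most one point in each orbit.
\end{define}

\begin{lem}
\label{fold}
Every short cluster $U$ has a fold.
\end{lem}

\begin{pf}
Suppose that $U$ is a single orbit. If it is not giant, it contains twins by
definition. If it is giant, it is linked to no other orbit, so any two of its
points are twins. Moving one twin to the other, and fixing all other points,
gives a fold.

Otherwise $U=A\cup B$ with linked giant orbits $A$ and $B$, where $A$ has the
smaller rank. Enumerate them as in Lemma \ref{link}. Let $f$ make the following
two moves and fix all other points:
\[
\text{(a)}\quad a_1\mapsto a_2,\ \ b_1\mapsto b_2;
\qquad\qquad
\text{(b)}\quad a_1\mapsto a_2,\ \ b_2\mapsto b_1.
\]
In case (a), $f$ clearly preserves the order on $U$. In case (b), the image of
$f$ omits $a_1$ and $b_2$, so $f(a_i)$ and $f(b_j)$ can have the same index $p$
only if $p\geq 3$, and then $i=j=p$. Hence $a_i<b_j$ implies $f(a_i)<f(b_j)$.
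Finally, no orbit outside $U$ is linked to $A$ or $B$. Thus a point outside $U$
that is above (below) some point of $A$ is above (below) all of $A$, and
likewise for $B$. So $f$ preserves all remaining comparabilities.
\end{pf}

\begin{prop}
\label{lower}
$|\End(P)|\geq 2^r|G|$.
\end{prop}

\begin{pf}
Choose a fold for each short cluster. For a set $S$ of short clusters, let $f_S$
be the composition of their folds. The image of $f_S$ omits exactly the points
that these folds move. We claim that the $2^r|G|$ endomorphisms $\Phi\circ f_S$
with $\Phi\in G$ are pairwise distinct.

Suppose that $\Phi\circ f_S=\Psi\circ f_T$. Automorphisms map each cluster onto
itself, so the image of $\Phi\circ f_S$ omits a point of the short cluster $U$
iff $U\in S$. Hence $S=T$. Now $\Phi$ and $\Psi$ agree on the image of $f_S$,
that is, on all but at most one point of each orbit. Since both permute each
orbit, $\Phi=\Psi$.
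\end{pf}

\section{The Automorphism Conjecture for Ordered Sets of Small Width}
\label{mainsec}

\begin{theorem}
\label{main}
Let $P$ be an ordered set with $n$ elements, at most $11$ of each rank. Then
\[ \frac{|\Aut(P)|}{|\End(P)|}\leq 2\cdot 0.995^{\,n/27}. \]
In particular, the Automorphism Conjecture holds for ordered sets of width at
most $11$.
\end{theorem}

\begin{pf}
Let $\rho$ be the ratio. Proposition \ref{lower} gives $\rho\leq 2^{-r}$.
Because $11!<2^{26}$ and $\theta/2=0.995$, Proposition \ref{upper} and Lemma
\ref{chain} give $\rho\leq 2^{26r+11}\cdot 0.995^n$. Multiplying this inequality
by the $26$th power of the first one, we get
$\rho^{27}\leq 2^{11}\cdot 0.995^n$.
\end{pf}

This completes the proof for width $11$. To go further we use Bochert's theorem
(\cite{Wie}, Theorem 14.2): {\em a primitive permutation group of degree $k$
that does not contain the alternating group has index at least
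$\lceil k/2\rceil!$ in the symmetric group.}

\begin{theorem}
\label{seventeen}
Let $P$ be an ordered set with $n$ elements, at most $17$ of each rank. Then
$|\Aut(P)|/|\End(P)|\leq 2\cdot 0.995^{\,n/50}$. In particular, the Automorphism
Conjecture holds for ordered sets of width at most $17$.
\end{theorem}

\begin{pf}
We first extend Lemma \ref{small} to orbits $O$ of size $k$ with
$12\leq k\leq 17$. If $G^O$ is primitive, then
$|G^O|\leq k!/\lceil k/2\rceil!$ by Bochert's theorem. This is a product of
$\lfloor k/2\rfloor$ factors whose arithmetic mean is at most $13.5<\theta^4$,
so it is at most $\theta^{2k}$. Otherwise the transitive group $G^O$ permutes
$b$ blocks of size $a$, where $ab=k$ and $a,b\geq 2$, so
$|G^O|\leq b!\,(a!)^b$. For $k=12,14,15,16$, the largest values of this bound
are
\[ 2\,(6!)^2,\qquad 2\,(7!)^2,\qquad 6\,(5!)^3,\qquad 2\,(8!)^2, \]
respectively. Each is less than $0.83\cdot 4^k\leq\theta^{2k}$.

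The proof of Lemma \ref{link} used only $|B|<18$, so that lemma, Lemma
\ref{fold} and Proposition \ref{lower} are unchanged. Since
$17!<2^{49}<\theta^{51}$ and $(k!)^{1/k}$ increases with $k$, we have
$k!\leq\theta^{3k}$ for all $k\leq 17$. The proof of Proposition \ref{upper} now
gives $|G|\leq 2^{49r}\theta^n$, and that of Lemma \ref{chain} gives
$|\End(P)|\geq 2^{n-17}$. As in the proof of Theorem \ref{main}, the ratio
$\rho$ satisfies $\rho^{50}\leq 2^{17}\cdot 0.995^n$.
\end{pf}

\section{Conclusion}
\label{concsec}

Lemma \ref{root} holds in every ordered set, and it is sharp: the disjoint union
of $k$ two-element chains has $k!$ automorphisms and two orbits, each carrying
the full symmetric group. The restriction on the width comes from the other
steps. At width $18$, an orbit can carry the wreath product of the symmetric
groups of degrees $9$ and $2$. This group has order $2\,(9!)^2>4^{18}$, so Lemma
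\ref{small} fails for it. An extension of the present argument to larger widths
would thus have to treat alternating groups on blocks as well as on whole
orbits. We make no claim beyond width $17$.

\end{document}
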